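\documentclass[reprint,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A Quantum Algorithm with Optimal Gate Count for the Poisson Equation under Free Field Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work presents a quantum circuit that applies the solution operator of the Hockney method for the free field Poisson equation in any fixed dimension. For $2^n$ grid points per dimension and a relative error $\varepsilon$, it has $O(n+\log(1/\varepsilon))$ Clifford+$T$ gates and depth $O(\log(n+\log(1/\varepsilon)))$, and it uses no oracle. Its normalization exceeds the norm of the operator by an arbitrarily small fixed fraction, so that the success probability is essentially the largest possible for a block encoding. A matching lower bound on the gate count is proved for two and three dimensions. The circuit contains neither a Fourier transform nor a multiplication of registers. Instead, the Green function arises as the mean outcome of a game of coin tosses, and all tosses are generated together by a Boolean circuit of linear size. With one-qubit rotations admitted, the same bounds hold for initializing sums of products of analytic source profiles, which include Gaussians. All results are asymptotic and are established by proofs.
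\end{abstract}

\maketitle

\section{Introduction}

For a given source field $S$ in free space, the Poisson equation
\begin{equation}
\nabla^2\varphi=S
\end{equation}
is solved by convolving $S$ with the Green function. This task occurs in incompressible flow, aeroacoustics and electrostatics. The Hockney method \cite{Hockney} carries out the convolution on a grid, where a doubling of the domain removes the periodic images.

K\"osel, Ewert and Delfs \cite{KED} turned this method into a quantum algorithm, consisting of an initialization, two quantum Fourier transforms (QFTs) and the multiplication by a diagonal matrix. For $N=2^n$ points in each of $d$ dimensions, they estimate $O(N^{2d})$ gates and layers for the cheaper of their two multiplication circuits. They name the depth of the multiplication and of the initialization as the main open problems and also ask for a higher success probability.

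Known techniques reduce these costs considerably. Multiplexed rotations \cite{Shende} implement any diagonal matrix of this size with $O(N^d)$ gates. Polylogarithmic costs result if a Fourier multiplier is evaluated by reversible arithmetic \cite{Tong}, as done for the periodic Poisson equation in \cite{Huang}. Nguyen, Kiani and Lloyd \cite{NKL} encode singular kernels such as $1/|x-y|$ with a normalization within a constant factor of the operator norm, using polylogarithmically many gates and an oracle for the entries. Zhuang et al.\ \cite{Zhuang} give explicit polylogarithmic circuits for kernels that are analytic, which excludes the Green function.

The natural precision is $\varepsilon=N^{-\Theta(1)}$, since the discretization error is algebraic in $N$. At this precision, evaluating the kernel or its transform involves products of $\Theta(n)$-bit numbers. These cost $\Theta(n^2)$ gates in the usual implementations, and no circuit of linear size is known for them. Bringing the normalization close to the operator norm by singular value amplification \cite{GSLW} costs a further factor $\log(1/\varepsilon)$. Optimal gate counts have recently been reported for two other primitives, the phase gradient state \cite{Zhang} and the approximate QFT \cite{LinQFT}, but these do not supply the Green function. For the initialization of smooth profiles, Claudon et al.\ \cite{Claudon} reach depth $O(\log n\,\log(1/\varepsilon))$.

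The present work obtains $O(n+\log(1/\varepsilon))$ gates, a depth logarithmic in this number and an almost optimal normalization in one circuit. At the natural precision, this means $O(\log N)$ gates and depth $O(\log\log N)$. The gate count is shown to be optimal. To our knowledge, no linear gate count was known for this operator in two or more dimensions.

Several ingredients are taken from earlier work. These are the linear combination of unitaries (LCU) \cite{LCU} with shifts as unitaries \cite{ZhouWang}, dyadic shells around a singularity \cite{Babbush,NKL} and amplitudes obtained from comparisons \cite{Sanders}. From classical computing come coins drawn from binary digits \cite{KnuthYao}, coin games for rational functions \cite{MosselPeres} and their integrals \cite{Buffon}, and shared table look-ups \cite{Uhlig,Batch,HR}. The new step is to run a whole coin game, with exponentially small error, in a circuit of linear size and logarithmic depth. It is combined with a splitting of the operator that makes the normalization tight.

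Section \ref{sec:method} derives this splitting, and section \ref{sec:alg} constructs the circuits. Section \ref{sec:func} proves their functionality. Section \ref{sec:res} counts the resources and gives the lower bound, of which one part is deferred to the appendix. Section \ref{sec:concl} concludes.

\section{Method}\label{sec:method}

\subsection{Analytical Consideration}

The free field Green function is $G(r)=|r|/2$ for $d=1$, $G(r)=\ln|r|/(2\pi)$ for $d=2$ and $G(r)=-\gamma_d|r|^{2-d}$ for $d\ge3$, with $\gamma_d>0$ and $\gamma_3=1/(4\pi)$. It increases strictly with $|r|$ and obeys
\begin{equation}\label{eq:scale}
2^{-\ell d}\,G(2^{-\ell}r)=4^{-\ell}\,[G(r)-\lambda\ell],
\end{equation}
where $\lambda=\ln2/(2\pi)$ for $d=2$ and $\lambda=0$ otherwise.

Moreover, $G$ is the average of a rational function. Splitting $s^{-1/2}=\frac2\pi\int_0^\infty dt/(s+t^2)$ at $t=1$ and substituting $t\to1/t$ in the second part gives
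\begin{equation}
s^{-1/2}=\int_0^1\Phi(s,t)\,dt,\qquad \Phi(s,t)=\frac2\pi\left[\frac1{s+t^2}+\frac1{1+st^2}\right].
\end{equation}
Hence, for $r\neq0$,
\begin{equation}\label{eq:F}
G(r)=\int_0^1F(|r|^2,t)\,dt,\qquad
F(s,t)=\begin{cases}
s\,\Phi(s,t)/2, & d=1,\\
(s-1)/[4\pi(1-t+ts)], & d=2,\\
-\gamma_d\,s^{(3-d)/2}\,\Phi(s,t), & d\ge3\text{ odd},\\
-\gamma_d\,s^{1-d/2}, & d\ge4\text{ even}.
\end{cases}
\end{equation}
In each case, $F$ is rational with a denominator that is positive for $s>0$ and $0\le t\le1$.

\subsection{Numerical Realization}

The source domain is the unit cube, with spacing $h=1/N$ and grid indices $x,y\in\{0,\dots,N-1\}^d$. On this domain, the Hockney method returns the product of the sampled source with the matrix
\begin{equation}
K(x,y)=h^d\,[\,G(h(x-y))+c\,],\qquad G(0):=0 .
\end{equation}
The real number $c$ fixes the free additive constant of the solution. The choice in \cite{KED}, a vanishing zeroth Fourier component, makes $-c$ the mean of the sampled $G$ over the doubled domain. Here, any $c$ that stays bounded as $n$ grows is admitted. All implied constants may depend on this bound, on $d$ and on a tolerance $\delta\in(0,1]$. Throughout, $n$ exceeds a constant $n_0$ of the same kind.

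The operator norm of $K$ is bounded away from zero. To see this, take a power of two $\theta$ with $\theta\sqrt d\le1/8$. Let $Y_0$ be the set of grid points in $[0,\theta)^d$, and let $Y_1$ and $Y_2$ be its translates by $1/4$ and $3/4$ along the first axis. Distances from $Y_0$ to $Y_1$ lie in $(0,3/8]$, and those to $Y_2$ are at least $5/8$. Evaluating $K$ between the vectors $\mathbf 1_{Y_2}-\mathbf 1_{Y_1}$ and $\mathbf 1_{Y_0}$ cancels $c$ and gives
\begin{equation}
\|K\|\ge\kappa:=\theta^d\,[G(5/8)-G(3/8)]/\sqrt2>0 ,
\end{equation}
where the arguments of $G$ denote distances. Fix a power of two $\tau\le\delta/4$ and put $\mu=\tau\kappa/8$.

The splitting uses two constant lengths $\rho=2^{-p}\le1/2$ and $\Delta=2^{-m}\le\rho/2$. Write
\begin{equation}
hx=\Delta(I+\xi),\qquad hy=\Delta(J+\eta),\qquad \xi,\eta\in[0,1)^d,
\end{equation}
with integer vectors $I,J$. These are stored in the $m$ leading qubits of each coordinate. The other $d(n-m)$ qubits are called \emph{fine}, and $\Pi$ is the projector onto their uniform superposition. A pair $(x,y)$ is \emph{far} if $\Delta|I-J|_\infty\ge\rho$ and \emph{near} otherwise. Near pairs satisfy $|x-y|_\infty<\rho N$. Define the matrix of constant size
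\begin{equation}
A(I,J)=\Delta^d\times\begin{cases}c+G(\Delta(I-J)),&\text{far},\\ c,&\text{near}.\end{cases}
\end{equation}
Since all entries of $\Pi$ equal $(h/\Delta)^d$,
\begin{equation}\label{eq:split}
K=A\otimes\Pi+K_{\rm far}+K_{\rm shell}+K_{\rm loc}.
\end{equation}
Here, $K_{\rm far}$ has the entries $h^d[G(h(x-y))-G(\Delta(I-J))]$ on far pairs. The entries $h^dG(h(x-y))$ on near pairs form $K_{\rm loc}$ if $x-y\in\{-1,0\}^d$ and $K_{\rm shell}$ otherwise. All remaining entries of these three matrices vanish.

Let $V_r|y\rangle=|y+r\bmod N\rangle$. A \emph{shift representation} of a matrix $R$ is a formula
\begin{equation}\label{eq:rep}
R=\mu\,\E\,[\,V_r\diag(f)\,],\qquad |f(y)|\le1,
\end{equation}
with a random shift $r$ and a random function $f$ on the grid. It implies $\|R\|\le\mu$.

\begin{lemma}\label{lem:split}
The constants $\rho$ and $\Delta$ can be chosen such that $K_{\rm shell}$, $K_{\rm loc}$ and $K_{\rm far}$ have shift representations. In particular, $\|K-A\otimes\Pi\|\le3\mu$.
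\end{lemma}

\begin{proof}
\emph{Shell part.} Every integer vector in $[-\rho N,\rho N)^d\setminus\{-1,0\}^d$ has a unique form
\begin{equation}
r=2^{j}(a+\zeta),\qquad j=n-\ell,\quad p<\ell\le n,
\end{equation}
with $a\in\{-2,-1,0,1\}^d\setminus\{-1,0\}^d$ and $\zeta\in2^{-j}\{0,\dots,2^j-1\}^d$. Draw $\ell$ with probability $2^{p-\ell}$, draw $a$ uniformly from $\{-2,-1,0,1\}^d$ and draw $\zeta$ uniformly. On the leftover probability and for $a\in\{-1,0\}^d$, set $f=0$. Also set $f(y)=0$ unless $x=y+r$ lies in the grid and $(x,y)$ is near. Otherwise, set
\begin{equation}\label{eq:fshell}
f(y)=2^{-\ell}\int_0^1 f_a(\zeta,t)\,dt\;-\;\ell\,2^{-\ell}\,\frac{4^d\rho\lambda}{\mu},\qquad
f_a(\zeta,t)=\frac{4^d\rho}{\mu}F(|a+\zeta|^2,t).
\end{equation}
A given $r$ has probability $4^{-d}2^{p-\ell}2^{-jd}$. The resulting entry of \eqref{eq:rep} is $2^{-jd}4^{-\ell}[G(a+\zeta)-\lambda\ell]$, which equals $h^dG(hr)$ by \eqref{eq:scale}. For $\zeta\in[0,1]^d$, one has $1\le|a+\zeta|_\infty\le2$. Thus $\rho$ can be fixed so small that $|f_a|<1$ on $[0,1]^{d+1}$ and $4^d\rho\lambda<\mu$. Then $|f|\le(1+\ell)2^{-\ell}\le1$.

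\emph{Local part.} Draw $r$ uniformly from $\{-1,0\}^d$ and set $f=2^dh^dG(hr)/\mu$, with the same restriction on $y$. This value tends to zero as $n$ grows.

\emph{Far part.} Draw $r$ uniformly modulo $N$ and let $x=y+r\bmod N$. Set $f(y)=0$ for near pairs. For far pairs with $e=I-J$, set $f(y)=\int_0^1g_e(\xi,\eta,t)\,dt$, where
\begin{equation}\label{eq:ffar}
g_e(\xi,\eta,t)=\mu^{-1}\left[F(\Delta^2|e+\xi-\eta|^2,t)-F(\Delta^2|e|^2,t)\right].
\end{equation}
Each $r$ has probability $h^d$, so the entries are correct. For $\xi,\eta\in[0,1]^d$, the segment from $\Delta e$ to $\Delta(e+\xi-\eta)$ has length at most $\Delta\sqrt d$ and lies in $\{\rho/2\le|\cdot|_\infty\le1\}$. On this set, the gradient of $F(|\cdot|^2,t)$ is bounded independently of $\Delta$ and $t$. Thus $\Delta$ can be fixed so small that $|g_e|<1$ on $[0,1]^{2d+1}$.
\end{proof}

\section{Quantum Algorithm}\label{sec:alg}

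The field is stored in amplitude encoding on $dn$ qubits. A circuit $U$ is a \emph{block encoding} of $K$ with normalization $\alpha>0$ and error $\varepsilon$ if
\begin{equation}\label{eq:be}
\|K-\alpha M\|\le\varepsilon\|K\|,\qquad M=\langle0|_{\rm anc}\,U\,|0\rangle_{\rm anc}.
\end{equation}
Since $\|M\|\le1$, every block encoding has $\alpha\ge(1-\varepsilon)\|K\|$. As in \cite{KED}, all-to-all connectivity is assumed. Let $0<\varepsilon\le1/4$ and $b=n+\lceil\log_2(1/\varepsilon)\rceil+b_0$ with a sufficiently large constant $b_0$.

\begin{theorem}\label{thm:main}
For every fixed $d$ and $\delta$, the matrix $K$ has a block encoding with error $\varepsilon$ and normalization $\alpha\le(1+\delta)\|K\|$ that consists of $O(b)$ Clifford+$T$ gates on $O(b)$ qubits and has depth $O(\log b)$.
\end{theorem}

\begin{theorem}\label{thm:source}
Let $S(r)=\sum_\nu\prod_{i=1}^ds_{\nu,i}(r_i)$ be a finite sum that is not identically zero, with each $s_{\nu,i}$ real analytic on a neighborhood of $[0,1]$. Put $S_n=(S(hx))_x$. There is a circuit of $O(b)$ one-qubit rotations and CX-gates, of depth $O(\log b)$, that starts from $|0\rangle$ and, with heralded probability $\Omega(1)$, outputs $KS_n/\|KS_n\|$ up to an error $\varepsilon$. The constants also depend on $S$.
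\end{theorem}

Most of the construction is classical. A Boolean circuit with fan-in two is called \emph{small} if it has size $O(b)$ and depth $O(\log b)$. Standard small circuits exist for adding and comparing $O(b)$-bit numbers, for all prefix ORs of $O(b)$ bits, for counting their ones and for decoding an index $\le O(b)$ into a one-hot string \cite{LF,Wegener}. A coin of any given bias is obtained, up to an error $2^{-b}$, by comparing $b$ fair bits with a constant. Tossing $\Theta(b)$ coins in this way would cost $\Theta(b^2)$ gates. The first building block avoids this.

\subsection{Coin Tosses from a Register}

The following lemma is the subcube construction of \cite{Uhlig,Batch}. A stronger bound is known \cite{HR} but is not needed.

\begin{lemma}\label{lem:lookup}
A table of $2^j$ bits can be read at $2^k$ given addresses by a Boolean circuit of depth $O(j+1)$ and size $O\big((3/2)^{\min(j,k)}(2^j+j2^k)\big)$.
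\end{lemma}

\begin{proof}
For $j=0$ no gate is needed, and for $k=0$ a multiplexer suffices. Otherwise, split the table by the leading address bit into $X_0$ and $X_1$, and form $X_2=X_0\oplus X_1$. Group the addresses in pairs $(s,u)$, $(s',u')$, where $s,s'$ are the leading bits. For each pair, read $X_s$ at $u$, and read both $X_{1-s}$ and $X_2$ at $u'$. The first answer is $X_s[u]$. The second is $X_{1-s}[u']$ if $s'\ne s$, and $X_{1-s}[u']\oplus X_2[u']$ if $s'=s$.

Each of the three half-size tables receives one address per pair. The size therefore obeys
\begin{equation}
\mathcal C(j,k)\le3\,\mathcal C(j-1,k-1)+O(2^j+j2^k),
\end{equation}
and each step adds constant depth. Unrolling $\min(j,k)$ steps gives the claim.
\end{proof}

Let $X[0],X[1],\dots$ be binary digits and $\ell$ an offset, representing the number
\begin{equation}\label{eq:z}
z=\sum_{L\ge1}X[\ell+L]\,2^{-L}.
\end{equation}
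Let $w_0=1$ and let $w_1,w_2,\dots$ be fair bits. For $q\ge1$ with $w_q=1$, let $L(q)$ be the distance to the preceding one in $w$. Successive distances are independent and take the value $L$ with probability $2^{-L}$. The bits
\begin{equation}
o_q=X[\ell+L(q)]
\end{equation}
are thus independent tosses of a coin with bias exactly $z$.

\begin{lemma}\label{lem:coins}
Let $B=2^H$. There is a Boolean circuit of size $O(B)$ and depth $O(\log B)$ that takes $X[0],\dots,X[2B-1]$, the offset $\ell<B$ in binary and $w_1,\dots,w_{B-1}$, and outputs $o_q$ at every position $1\le q<B$ with $w_q=1$.
\end{lemma}

\begin{proof}
Place a complete binary tree over the positions $0,\dots,B-1$. A node of height $i$ covers $2^i$ positions, and there are $B/2^i$ such nodes.

\emph{Distances.} Going up the tree, compute for each node whether it contains a one, together with the relative positions of its first and last one. This takes $O(i)$ gates and constant depth per node. If both children contain a one, the node is assigned the distance
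\begin{equation}
L=2^{i-1}+\text{first(right child)}-\text{last(left child)}<2^i .
\end{equation}
Each required $L(q)$ is assigned to exactly one node, namely the lowest common ancestor of $q$ and the preceding one.

\emph{Windows.} Let $W_i$ consist of the $2^{i+1}$ digits of $X$ that start at position $2^i\lfloor\ell/2^i\rfloor$. Then $W_H$ is the given table. The window $W_{i-1}$ is one of two fixed subwords of $W_i$, selected by one bit of $\ell$. All windows together cost $O(B)$ gates and depth $O(H)$. A node of height $i$ finds $X[\ell+L]$ in $W_i$ at the address $(\ell\bmod2^i)+L<2^{i+1}$, which it computes with $O(i)$ gates. Nodes without a distance use an arbitrary address.

\emph{Look-ups.} For each height $i$, apply Lemma \ref{lem:lookup} to $W_i$ and the $2^{H-i}$ addresses. All heights are treated in parallel, with depth $O(H)$ and a total size of the order
\begin{equation}
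\sum_{i=1}^H\left[(3/2)^{H-i}\,2^{i+1}+(3/2)^{i+1}(i+1)\,2^{H-i}\right]
=B\sum_{i=1}^H\left[2\,(3/4)^{H-i}+\tfrac32(i+1)(3/4)^i\right]=O(B).
\end{equation}

\emph{Distribution.} Going down the tree, each node receives the answer that belongs to its first one, where the root receives an arbitrary bit. It passes this bit to its left child. To its right child, it passes its own answer if the left child contains a one, and the received bit otherwise. This takes $O(1)$ gates per node and delivers $o_q$ to leaf $q$.

The work at the nodes sums to $\sum_iO(i)\,B/2^i=O(B)$.
\end{proof}

By Hoeffding's inequality, at least $B/4$ tosses are produced, except with probability $e^{-\Omega(B)}$. Below, $B>n$ is always a power of two of order $b$ with a sufficiently large constant factor. Tables are padded with zeros.

\subsection{Initialization}\label{sec:init}

Consider one factor $s=s_{\nu,i}$ from Theorem \ref{thm:source}. Divide $[0,1]$ into a fixed number of equal dyadic cells $I$, with the local coordinate $z\in[0,1]$. By Cauchy's estimate, the cells can be taken so small that $s=\sum_ka_{I,k}z^k$ with $|a_{I,k}|\le C4^{-k}$, for one constant $C$ common to all factors.

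Toss coins of bias $z/2$, whose digits are those of $z$ preceded by a zero, and let $\Theta$ count the heads before the first tail. Since $\Pr(\Theta\ge k)=(z/2)^k$,
\begin{equation}
s=\E\,[\chi_I(\Theta)],\qquad \chi_I(\Theta)=\sum_{k\le\Theta}2^ka_{I,k},\qquad|\chi_I|\le2C .
\end{equation}
Lemma \ref{lem:coins}, a prefix OR and a count give $\Theta$ by a small circuit. The result can be wrong only if all produced tosses are heads, which has probability $O(2^{-b})$.

The quantum circuit obtains the fair bits from Hadamard gates and computes $(I,\Theta)$ as a one-hot string on $O(b)$ qubits. It then rotates a flag qubit so that $|0\rangle$ keeps the amplitude $\chi_I(\Theta)/(2C)$. To do this in depth $O(\log b)$, a fixed basis change turns the rotation into a $z$-rotation, and a CX-tree spreads the flag over $O(b)$ qubits. Each of them receives the $z$-rotation controlled by one position of the one-hot string. The tree, the basis change and the Boolean computation are then undone, and the Hadamard gates are repeated. The all-zero ancilla block is $\diag(s(hx_i))/(2C)$ up to $O(2^{-b})$.

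This is done for all $d$ coordinates, with a common, uniformly random index $\nu$ as a further part of the one-hot index. The sum over $\nu$ is padded with zero terms to a power of two. Applied to the uniform superposition over the grid, the circuit yields the all-zero ancilla component
\begin{equation}\label{eq:init}
S_n/(C_SN^{d/2})+O(2^{-b}),
\end{equation}
with a constant $C_S$ and the error measured in the Euclidean norm.

\subsection{Evaluation of Rational Functions}

\begin{lemma}\label{lem:rational}
Let $P,Q$ be fixed real polynomials with $|P|<Q$ on $[0,1]^v$. There is a small circuit that takes fair bits and numbers $z_1,\dots,z_v$ in the form \eqref{eq:z}, with offsets at most $n$, and outputs $\sigma\in\{-1,0,1\}$ with
\begin{equation}
|\E\,\sigma-P(z)/Q(z)|\le2^{-b}.
\end{equation}
If the digits of one variable are independent fair bits, the same holds with $P/Q$ integrated over that variable.
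\end{lemma}

\begin{proof}
The game is that of Mossel and Peres \cite{MosselPeres} for several coins. Let $k_i$ be the number of heads in $D$ tosses with bias $z_i$. For $u\le D$,
\begin{equation}
\E\,\frac{k_i(k_i-1)\cdots(k_i-u+1)}{D(D-1)\cdots(D-u+1)}=z_i^u .
\end{equation}
For fixed $u$, the quotient differs from $(k_i/D)^u$ by $O(1/D)$, uniformly in $k_i$. Replacing each power in $Q\pm P$ by this quotient gives functions $\beta_\pm(k)$ with $\E\,\beta_\pm=Q(z)\pm P(z)$. Both $Q+P$ and $Q-P$ have a positive minimum on the cube, so that $\beta_\pm>0$ for a large fixed $D$. After scaling $P$ and $Q$ by a common factor, also $\beta_++\beta_-\le1$.

A round consists of $vD+2$ tosses. The first $vD$ determine $k$. The next has bias $\beta_+(k)+\beta_-(k)$ and decides whether the game stops. The last has bias $\beta_+(k)/(\beta_+(k)+\beta_-(k))$ and decides the sign. A round stops with $\sigma=\pm1$ with probability $Q\pm P$. Repeating rounds until one stops therefore gives the mean $P/Q$, and each round stops with probability at least $2\min Q>0$.

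Only finitely many biases occur, namely the $z_i$ and constants. Apply Lemma \ref{lem:coins} to each of them with the \emph{same} string $w$. A finite automaton then reads the positions $q=1,\dots,B-1$ and plays the game. Wherever $w_q=1$, it uses the bit $o_q$ of the coin that is due next. This choice depends only on earlier distances, and the current distance is independent of them. Each toss thus has the correct conditional bias. Composing the transition maps in a binary tree gives the final state with size $O(B)$ and depth $O(\log B)$. If the game has not stopped, the output is $0$.

The circuit agrees with the game on the infinite string $w$ unless that game is still running at position $B$. This requires that fewer than $B/4$ tosses were produced or that the first $\lfloor B/(4(vD+2))\rfloor$ rounds all fail to stop. Both events have probability $e^{-\Omega(B)}$, uniformly in $z$, so $B=O(b)$ suffices. Digits beyond the table are never read. The last statement therefore follows by averaging over a variable with infinitely many fair digits.
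\end{proof}

\subsection{Matrix-Vector Multiplication}\label{sec:mult}

The multiplication by $K$ is an LCU of two branches. The first applies an approximation of $A\otimes\Pi$ and determines the normalization. The second adds everything that is missing.

\subsubsection{Coarse Branch}

The contraction $A/\|A\|$ is a block of a special unitary matrix on $dm+1$ qubits. Clifford+$T$ circuits approximate all such matrices. By compactness, a bounded number of gates gives a block within the constant distance $\mu\Delta^d/\|A\|$ of $A/\|A\|$. An equally weighted LCU of this circuit and its complex conjugate encodes the real part of the block, which is denoted by $A'/\|A\|$. Thus $A'$ is real and $\|A-A'\|\le\mu\Delta^d$. The controlled form of this circuit is again an exact Clifford+$T$ circuit of bounded size \cite{GS}.

To apply $\Pi$, the fine qubits receive Hadamard gates, their OR is written into a flag, and the Hadamard gates are repeated. The branch then has the block $A'\otimes\Pi/\|A\|$ exactly.

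The residual $K_{\rm res}=(A-A')\otimes\Pi$ has a shift representation with $r$ uniform modulo $N$ and
\begin{equation}
f(y)=(A-A')(I,J)/(\mu\Delta^d),
\end{equation}
where $I$ belongs to $x=y+r\bmod N$. It is passed to the second branch, so that no gate has to be synthesized to precision $\varepsilon$.

\subsubsection{Sampling Branch}

\begin{lemma}\label{lem:sampler}
For each of $K_{\rm far}$, $K_{\rm shell}$, $K_{\rm loc}$ and $K_{\rm res}$, there is a small circuit that maps $y$ and fair bits $\omega$ to a shift $r(\omega)$ and a value $\sigma(y,\omega)\in\{-1,0,1\}$ such that $\mu\,\E[V_r\diag(\sigma)]$ equals the matrix up to $O(2^{-b})$ in norm.
\end{lemma}

\begin{proof}
It suffices to draw the variables of the shift representation exactly and to produce a $\sigma$ whose conditional mean is within $O(2^{-b})$ of $f(y)$ for every $y$. The error is then an average of shifts times diagonal matrices of norm $O(2^{-b})$.

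An addition gives $x=y+r$. For the shell and local parts, it is done with one extra bit per coordinate. This bit shows whether $x$ has left the grid and plays the role of the doubled domain of the Hockney method. The distinction between near and far depends on $O(1)$ bits.

For $K_{\rm loc}$ and $K_{\rm res}$, the function $f$ takes $O(1)$ constant values, each realized by a sign and one comparison. For $K_{\rm far}$, Lemma \ref{lem:rational} is applied to each of the $O(1)$ functions \eqref{eq:ffar}. The digits of $\xi$ and $\eta$ are the fine bits of $x$ and $y$, and $t$ has fair digits. The result for $e=I-J$ is selected.

For $K_{\rm shell}$, take fair bits labeled $p+1,\dots,n$ and let $\ell$ be the label of the first one among them. If there is none, set $r=0$ and $\sigma=0$. The upward pass of Lemma \ref{lem:coins} gives $\ell$ in binary, and a prefix OR gives it in unary. For each coordinate, draw $a_i$ and $n$ fair digits $X_i[1],\dots,X_i[n]$. In two's complement with the most significant digit first, $r_i$ has the digits of $X_i$ after position $\ell$, the low bit of $a_i$ at position $\ell$ and the sign bit of $a_i$ before it. With the unary form of $\ell$, this costs $O(1)$ gates per digit.

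The number $\zeta_i$ is now given by \eqref{eq:z} with the table $X_i$ and the offset $\ell$, so no register has to be shifted. Lemma \ref{lem:rational}, applied to every $f_a$ and followed by a selection, gives a value $\sigma_1$ with mean $\int_0^1f_a\,dt+O(2^{-b})$. One comparison gives $\sigma_2$ with mean $-4^d\rho\lambda/\mu+O(2^{-b})$. Finally, mask $n$ further fair bits so that $\ell$ of them remain. Output $\sigma_1$ if none of these is a one, $\sigma_2$ if exactly one is, and $0$ otherwise. The first two events have the probabilities $2^{-\ell}$ and $\ell2^{-\ell}$, which reproduces \eqref{eq:fshell}. The cases with $f(y)=0$ are enforced by setting $\sigma=0$.
\end{proof}

The normalization is set to
\begin{equation}
\alpha=\|A\|/(1-\tau).
\end{equation}
Two fair bits select one of the four circuits, and its $\sigma$ is multiplied by an independent coin of bias $4\mu/(\tau\alpha)$. This is a valid bias, because Lemma \ref{lem:split} gives $\alpha\ge\kappa-3\mu\ge\kappa/2$ and $4\mu=\tau\kappa/2$. The quantum circuit of the branch has four steps:
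\begin{enumerate}
\item Apply Hadamard gates to the register $\omega$.
\item Compute $\sigma(y,\omega)$, apply the phase $-1$ if $\sigma=-1$, flip a flag if $\sigma=0$, and uncompute.
\item Replace $y$ by $x=y+r(\omega)\bmod N$. For this, write $x$ into a clean register, erase $y$ by computing $x-r(\omega)$, and swap the registers.
\item Apply Hadamard gates to $\omega$ again.
\end{enumerate}
Its all-zero ancilla block is $\E[V_r\diag(\sigma)]$.

To join the branches, $\log_2(1/\tau)$ control qubits receive Hadamard gates at the start and at the end. The sampling branch acts if all of them are zero, and the coarse branch acts otherwise. The former is switched off by forcing $r=0$ and $\sigma=1$. The latter is switched off by controlling its constant-size circuit and its flag.

\section{Proof of Functionality}\label{sec:func}

By \eqref{eq:split}, the four sampled matrices sum to $K-A'\otimes\Pi$. The complete circuit therefore has the block
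\begin{equation}
M=(1-\tau)\,\frac{A'\otimes\Pi}{\|A\|}+\tau\,\frac{K-A'\otimes\Pi}{\tau\alpha}+O(2^{-b})=\frac K\alpha+O(2^{-b}).
\end{equation}
From Lemma \ref{lem:split}, $\kappa\le\|K\|$ and $\tau\le1/4$, it follows that
\begin{equation}
\alpha\le\frac{\|K\|+3\mu}{1-\tau}\le\frac{1+3\tau/8}{1-\tau}\,\|K\|\le(1+2\tau)\|K\|\le(1+\delta)\|K\| .
\end{equation}
For a large constant $b_0$, this proves the error and the normalization in Theorem \ref{thm:main}.

For Theorem \ref{thm:source}, the circuit is applied after the initialization, with separate ancilla qubits. By \eqref{eq:init}, the all-zero ancilla component is
\begin{equation}\label{eq:out}
KS_n/(\alpha\,C_SN^{d/2})+O(2^{-b}).
\end{equation}
Since $\alpha=O(1)$, it remains to bound $\|KS_n\|/N^{d/2}$ from below. Identify grid vectors with step functions on the unit cube, and let $\mathcal G_c$ be the integral operator with kernel $G+c$ on this cube. On far pairs, the difference of the kernels of $K$ and $\mathcal G_c$ tends to zero uniformly. On near pairs, the difference contributes at most $2\mu+\int_{|r|_\infty<\rho}|G|\,dr$ to the operator norm. This bound holds for every admissible choice of $\mu$ and $\rho$, and both can be taken arbitrarily small. Hence $\|K-\mathcal G_c\|\to0$, and
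\begin{equation}\label{eq:conv}
\|KS_n\|/N^{d/2}-\|\mathcal G_cS\|_{L^2}\longrightarrow0\qquad(n\to\infty).
\end{equation}
The function $\mathcal G_0S$ is not constant, because its Laplacian is $S$. Its distance from the constant functions is thus positive, and it bounds $\|\mathcal G_cS\|_{L^2}$ from below for every $c$. Consequently, \eqref{eq:out} has norm $\Omega(1)$, and normalizing it leaves an error $O(2^{-b})$.

\section{Estimations of Required Computational Resources}\label{sec:res}

\begin{table}[t]
\begin{tabular}{l|c|c|c}
 & gates & depth & ancilla qubits\\ \hline
LCU variant of \cite{KED} & $O(N^{2d}\log N)$ & $O(N^{2d}\log N)$ & $O(\log N)$\\
rotation variant of \cite{KED} & $O(N^{2d})$ & $O(N^{2d})$ & $O(1)$\\
hierarchical encoding \cite{NKL} & polylog$(N)$ and oracle & polylog$(N)$ and oracle & polylog$(N)$\\
Theorem \ref{thm:main} & $O(\log N)$ & $O(\log\log N)$ & $O(\log N)$\\
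lower bound, Theorem \ref{thm:lower} & $\Omega(\log N)$ & -- & --
\end{tabular}
\caption{Resources for applying the free field operator at a precision $\varepsilon=N^{-\Theta(1)}$. The first two rows restate the estimates of \cite{KED}.}
\label{tab:res}
\end{table}

\subsection{Number of Gates and Circuit Depth}

Each circuit of section \ref{sec:alg} uses $O(1)$ small Boolean circuits. By the theorem of Hoover, Klawe and Pippenger \cite{HKP}, a circuit with bounded fan-in, size $s$, depth $D$ and $q$ outputs has an equivalent with fan-out two, size $O(s+q)$ and depth $O(D+\log q)$. Assign a clean qubit to each gate of this equivalent. Every layer then becomes $O(1)$ layers of X-, CX- and Toffoli gates, which are exact Clifford+$T$ circuits. Uncomputation doubles the cost.

The other parts are $O(1)$ layers of Hadamard and swap gates, one circuit of bounded size and, for Theorem \ref{thm:source} only, the rotations of section \ref{sec:init}. Altogether, there are $O(b)$ gates and qubits and $O(\log b)$ layers. This completes the proofs of Theorems \ref{thm:main} and \ref{thm:source}. Table \ref{tab:res} compares the costs.

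\subsection{Lower Bound}

\begin{theorem}\label{thm:lower}
For $\varepsilon\le1/4$ and any normalization, a block encoding of $K$ needs $\Omega(n)$ arbitrary one- and two-qubit gates. For $d=2$ and $d=3$, it needs $\Omega(n+\log(1/\varepsilon))$ Clifford+$T$ gates.
\end{theorem}

\begin{proof}
Suppose that no gate acts on some fine qubit, and let $Z$ be the Pauli matrix on it. Then $ZMZ=M$, and \eqref{eq:be} gives $\|K-ZKZ\|\le2\varepsilon\|K\|\le\|K\|/2$. However, $\Pi$ and $Z\Pi Z$ project onto orthogonal states. Lemma \ref{lem:split} and $\mu\le\|K\|/32$ therefore give
\begin{equation}
\|K-ZKZ\|\ge\|A\|-6\mu\ge\|K\|-9\mu>\|K\|/2 .
\end{equation}
Hence all $d(n-m)$ fine qubits are acted on, which takes at least $d(n-m)/2$ gates. The dependence on $\varepsilon$ is derived in the appendix.
\end{proof}

\subsection{Required Number of Runs}

For a normalized input $|\psi\rangle$, the success amplitude of a block encoding is $\|K\psi\|/\alpha$, up to $\varepsilon\|K\|/\alpha$. Every block encoding has $\alpha\ge(1-\varepsilon)\|K\|$. This includes both variants of \cite{KED}, once their output is restricted to the source domain. In the limit of small $\varepsilon$, the success probability of Theorem \ref{thm:main} is thus at least $(1+\delta)^{-2}$ times that of any other block encoding, for every input.

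For a source as in Theorem \ref{thm:source}, $O(1)$ runs per solution state suffice on average, independently of the resolution. If $c$ converges, then so does $\alpha$, and \eqref{eq:out} and \eqref{eq:conv} show that the success probability converges. This is the counterpart of the convergence observed numerically in \cite{KED}.

\section{Conclusion}\label{sec:concl}

The free field operator of the Hockney method can be applied with $O(n+\log(1/\varepsilon))$ gates, in a depth logarithmic in this number and with a normalization arbitrarily close to its norm. In two and three dimensions, this determines its Clifford+$T$ gate complexity up to a constant factor. For sums of products of analytic profiles, such as the Gaussian test sources of \cite{KED} and their derivatives, the initialization meets the same bounds when one-qubit rotations are admitted.

The result is asymptotic. The constants grow with $d$ and $1/\delta$, have not been optimized and are probably too large for the grids that can be simulated today. The circuit also needs $O(b)$ ancilla qubits. It does not lower the cost of loading an unstructured source or of reading out the whole field, and periodic boundary conditions are not treated. Natural next steps are to reduce the constants, to decide whether the depth is optimal and to extend the construction to the Helmholtz equation.

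\appendix

\section{Additional Material for Section \ref{sec:res}}

This appendix completes the proof of Theorem \ref{thm:lower}. Arithmetic arguments of this kind are familiar from gate synthesis \cite{Beverland}.

Let the circuit consist of $g$ Hadamard, phase, $T$- and CX-gates, and let $\mathbb K=\mathbb Q(e^{i\pi/4})$. Each entry of $2^{g/2}M$ is an algebraic integer in $\mathbb K$. Every automorphism of $\mathbb K$ maps the gates to unitary matrices, so all conjugates of an entry of $M$ have modulus at most one. Define
\begin{align}
d=3:&\quad u=M((1,0,0),0)-M(0,0), & v&=M((1,1,1),0)-M(0,0),\\
d=2:&\quad u=M((1,1),0)-M((1,0),0), & v&=M((2,1),0)-M((1,0),0).
\end{align}
The corresponding differences of entries of $K$ do not depend on $c$. They are
\begin{equation}
(u_0,v_0)=-\frac{h^2}{4\pi}\Big(1,\frac1{\sqrt3}\Big)\quad(d=3),\qquad
(u_0,v_0)=\frac{h^2}{4\pi}(\ln2,\ln5)\quad(d=2).
\end{equation}
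By \eqref{eq:be}, $|\alpha u-u_0|$ and $|\alpha v-v_0|$ are at most $2\varepsilon\|K\|$, and $\alpha\ge3\|K\|/4$. Lemma \ref{lem:split} gives $\|K\|=O(1)$. If $2\varepsilon\|K\|\ge|u_0|$, then $\log_2(1/\varepsilon)\le2n+O(1)$, and the bound $\Omega(n)$ already proves the claim. Otherwise, $u\ne0$.

For $d=3$, it follows that $|u-\sqrt3\,v|\le8\varepsilon$. Since $|u|,|v|\le2$, the number $\vartheta=u^2-3v^2$ satisfies $|\vartheta|\le48\varepsilon$. It is nonzero because $\sqrt3\notin\mathbb K$. The algebraic integer $2^g\vartheta$ has a field norm of modulus at least one, and its three other conjugates have modulus at most $16\cdot2^g$. Hence $48\,\varepsilon\cdot16^3\cdot2^{4g}\ge1$, which gives
\begin{equation}
g\ge\tfrac14\,[\log_2(1/\varepsilon)-18].
\end{equation}

For $d=2$, the number $\Lambda=u\ln5-v\ln2$ satisfies $|\Lambda|\le8\varepsilon$. It is nonzero because $\ln5/\ln2$ is transcendental by the Gelfond--Schneider theorem. Baker's theorem \cite[Theorem 3.1]{Baker} states that a nonzero linear form in the logarithms of fixed algebraic numbers, with algebraic coefficients of bounded degree and of height at most $\mathcal H\ge2$, has modulus greater than $\mathcal H^{-C}$ for a constant $C$. The coefficients of $2^{g/2}\Lambda$ have degree at most four and height $2^{O(g)}$. Thus $8\varepsilon\ge2^{-O(g)}$.

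In both cases, $g=\Omega(\log(1/\varepsilon))-O(1)$. Together with $g=\Omega(n)$, this gives $g=\Omega(n+\log(1/\varepsilon))$. \hfill$\square$

\end{document}
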